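\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Xt}{\widetilde{X}}
\newcommand{\Mb}{\overline{\mathcal{M}}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Bs}{Bs}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\Eff}{Eff}
\DeclareMathOperator{\Mov}{Mov}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
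\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\begin{document}

\title[Base Loci]{Base loci of linear systems with assigned multiplicities along Schubert varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X=G/P$ be a flag variety of any Lie type. We determine the base locus of every complete linear system on $X$ with assigned multiplicities along Schubert varieties. It is an explicit union of curve neighborhoods. The proof rests on a formula which identifies the multiplicity of a Schubert divisor at any point with the least degree of a rational curve from that point to the open cell. We deduce the effective and movable cones of the blow-up of $X$ along a smooth Schubert variety, all the Ambro--Ito successive minima of $X$, a sharp bound for the multiplicity of a divisor along an arbitrary subvariety, and the exact exceptional sets for rational approximation of Schubert varieties.
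\end{abstract}

\maketitle

\section{Introduction}

A divisor which is required to be very singular along a subvariety $Z\subset X$ is usually forced to contain more than $Z$. For instance, a section of a line bundle $L$ with multiplicity $t$ along $Z$ vanishes on every curve of $L$-degree less than $t$ which meets $Z$. The problem is to find the whole base locus. Its solution governs the cones of divisors on the blow-up of $X$ along $Z$. When $Z$ is a point it also governs the \emph{successive minima} of Ambro and Ito \cite{AI}, which run from the Seshadri constant to the pseudoeffective threshold. We solve this problem when $X$ is a flag variety and $Z$ is a union of Schubert varieties, each with its own multiplicity. The answer is that rational curves account for the entire base locus.

Let $G$ be a simply connected complex semisimple group with subgroups $T\subset B\subset P$, a maximal torus, a Borel subgroup and a parabolic subgroup, and let $X=G/P$. The $T$-fixed points of $X$ and the Schubert varieties $X(u)$ are indexed by a subset $W^P$ of the Weyl group. The globally generated line bundles $L_\lambda$ are indexed by the dominant characters $\lambda$ of $P$. We write $\pair{\lambda}{d}$ for the degree of $L_\lambda$ on a curve of degree $d\in H_2(X,\mathbb{Z})$.

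The \emph{curve neighborhood} $\Gamma_d(Z)$ is the set of points which can be joined to $Z$ by a connected rational curve of degree $d$. Curve neighborhoods of Schubert varieties are Schubert varieties by \cite{BCMP}, and Buch and Mihalcea \cite{BM} computed them: $\Gamma_d(X(u))=X(u\cdot z_d)$, where $\cdot$ is the Hecke product and $z_d$ is given by a recursion recalled in Section~\ref{s:nbhd}.

Let us explain how these varieties enter. The base loci in question are $B$-stable, so they are determined by their $T$-fixed points. Whether a fixed point $v$ is a base point depends on a single section, the extremal Pl\"ucker coordinate $p_v$, whose zero set is the boundary of the big cell centered at $v$. We must therefore compute the multiplicity of $p_v$ along $X(u)$. Every curve from $X(u)$ to $v$ gives an upper bound for this multiplicity. To show that the bound is attained we take a general arc through a general point of $X(u)$, and regard it as a loop in the unipotent group which acts simply transitively on the big cell. The principal part of this loop is a rational curve. It has the same contact with the boundary of the cell as the arc, and it meets the boundary nowhere else, so its degree is the multiplicity.

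\subsection{Statement of results in terms of the Hecke product}
We begin with the linear systems.

\begin{defn}\label{def:system}
Let $\lambda$ be a dominant character of $P$, let $\mathbf{u}=(u_1,\dots,u_r)$ be elements of $W^P$, and let $\mathbf{t}=(t_1,\dots,t_r)$ be positive real numbers. Set
\[
V(\lambda;\mathbf{u},\mathbf{t})=\{s\in H^0(X,L_\lambda)\mid \mult_{X(u_j)}s\geq t_j \text{ for } 1\leq j\leq r\}.
\]
We denote by $\Bs(\lambda;\mathbf{u},\mathbf{t})\subset X$ the common zero set of these sections.
\end{defn}

Our main result is the following. It is proved, in a more detailed form, as Theorem~\ref{thm:main}.

\begin{thm}\label{thm:intro}
For all $\lambda$, $\mathbf{u}$ and $\mathbf{t}$ we have
\[
\Bs(\lambda;\mathbf{u},\mathbf{t})=\bigcup_{j=1}^r\ \bigcup_{\pair{\lambda}{d}<t_j}X(u_j\cdot z_d),
\]
where $d$ runs over the effective degrees, including $d=0$.
\end{thm}

\begin{example}\label{ex:intro}
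Let $X=\Fl(4)$ and $\lambda=\omega_1+\omega_2+\omega_3$. The sections of $L_\lambda$ with a triple point at the $B$-fixed point have base locus
\[
X(s_1s_3)\cup X(s_1s_2s_1)\cup X(s_2s_3s_2).
\]
Its three components have dimensions $2$, $3$ and $3$.
\end{example}

Section~\ref{s:applications} contains four applications, all uniform in the Lie type.
\begin{enumerate}
\item The effective and movable cones of the blow-up of $X$ along a smooth Schubert variety are given by explicit linear inequalities (Theorem~\ref{thm:cones}).
\item The $i$-th successive minimum of an ample $L_\lambda$ is the least value of $\pair{\lambda}{d}$ for which $X(z_d)$ has codimension less than $i$ (Theorem~\ref{thm:minima}).
\item The multiplicity of a divisor along any subvariety satisfies a sharp bound in terms of the homology class of that subvariety (Theorem~\ref{thm:estimate}).
\item The rational points which approximate a Schubert variety better than a given exponent have a union of curve neighborhoods as their Zariski closure (Theorem~\ref{thm:approx}).
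\end{enumerate}

\subsection{Broader context of results}
Biswas and Saha \cite{BS} found the nef cone of the blow-up of $G/P$ along a smooth Schubert variety, and Feigin \cite{Feigin} described blow-ups along Schubert varieties by means of truncated flag varieties. For Grassmannians blown up at points, effective cones were studied by Kopper \cite{Kopper}, and movable cones and chamber decompositions by Massarenti and Rischter \cite{MR}. Fan, Luo and Qu \cite{FLQ} expressed base loci on flag bundles over a curve in terms of Schubert varieties.

When the center is a point, the filtration by multiplicity is dual to the PBW filtration of an irreducible representation. Its top degree was computed type by type by Backhaus, Bossinger, Desczyk and Fourier \cite{BBDF}. The degrees of extremal vectors were computed for the classical types and $G_2$ by Cherednik and Feigin \cite{CF}. These results concern the case $u=id$ of Theorem~\ref{thm:mult}, and they are the closest earlier work known to us. We are not aware of an earlier determination of the base loci or the movable cone for a general Schubert center.

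Two limits should be stated. First, Theorem~\ref{thm:intro} is special to Schubert varieties: the hyperplanes containing a conic in $\bP^3$ have a plane as base locus. Second, on a blow-up it determines the stable base locus away from the exceptional divisor $E$, and it determines all divisorial components. We do not determine the smaller components which may lie inside $E$. For that reason we compute the successive minima of \cite{AI}, but not their infinitesimal variant due to Fulger and Lozovanu \cite{FL}.

\section{Notations and definitions}

\subsection{Flag varieties}
We work over $\C$, except in Subsection~\ref{ss:rational}. Let $R^+$ be the set of positive roots, $\Delta$ the set of simple roots, and $W$ the Weyl group. The corresponding objects for the Levi factor of $P$ are $R_P^+$, $\Delta_P$ and $W_P$. Put $I=\Delta\setminus\Delta_P$. Let $W^P$ be the set of minimal length representatives of $W/W_P$, and let $w^P$ be its longest element. We use the same letter for $v\in W^P$ and for the $T$-fixed point $vP\in X$. The Schubert variety $X(v)$ is the closure of the cell $Bv$, so that $X(w^P)=X$. A closed $B$-stable subset of $X$ is the union of the $X(v)$ over the fixed points $v$ which it contains.

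The dominant characters of $P$ are the sums $\lambda=\sum_{\alpha\in I}\lambda_\alpha\omega_\alpha$ of fundamental weights with nonnegative integer coefficients. The line bundle $L_\lambda$ is $G$-linearized, and $H^0(X,L_\lambda)$ is an irreducible $G$-module. An \emph{effective degree} is a tuple $d=(d_\alpha)_{\alpha\in I}$ of nonnegative integers, where $d_\alpha$ records the degree of $L_{\omega_\alpha}$. Thus $\pair{\lambda}{d}=\sum\lambda_\alpha d_\alpha$. Degrees are ordered componentwise.

\subsection{Big cells and extremal sections}\label{ss:cells}
Let $U_P^-$ be the unipotent radical of the parabolic subgroup opposite to $P$. For $v\in W^P$ set
\[
U_v=vU_P^-v^{-1}\qquad\text{and}\qquad \Omega_v=U_v\,v\subset X.
\]
The \emph{big cell} $\Omega_v$ is open, and $U_v$ acts on it simply transitively. Some one-parameter subgroup of $T$ contracts $\Omega_v$ to the point $v$, which gives the following fact.

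\begin{lemma}\label{lem:contract}
A closed $T$-stable subset of $X$ which meets $\Omega_v$ contains $v$. In particular $X(v)\cap\Omega_v\subset Bv$.
\end{lemma}

The weight of $T$ on the fiber of $L_\lambda$ at $v$ is an extremal weight of $H^0(X,L_\lambda)$, so it has multiplicity one. Let $p_v^\lambda$ span its weight space, and abbreviate $p_v^\alpha=p_v^{\omega_\alpha}$. We use three standard properties of these \emph{extremal sections}:
\begin{itemize}
\item $p_v^\lambda$ is $U_v$-invariant and nonzero at $v$, and every weight vector of a different weight vanishes at $v$;
\item $p_v^\lambda=\prod_{\alpha\in I}(p_v^\alpha)^{\lambda_\alpha}$ up to a scalar;
\item $\Omega_v$ is the set where none of the $p_v^\alpha$ vanishes.
\end{itemize}
The zero divisors of the $p_v^\alpha$ are translates of the Schubert divisors. The only $B$-stable line in $H^0(X,L_\lambda)$ is spanned by $p^\lambda_{w^P}$.

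\subsection{Multiplicities}
The multiplicity $\mult_xs$ of a section $s$ is its order of vanishing at the point $x$, with $\mult_x0=\infty$. For an irreducible subvariety $Z$ we let $\mult_Zs$ be the minimum of $\mult_xs$ over $x\in Z$. This minimum is attained on a dense open subset of $Z$. Multiplicities add under products of sections.

The Lie algebra $\mathfrak{g}$ of $G$ acts on sections of $L_\lambda$ by first order differential operators.

\begin{lemma}\label{lem:derivative}
Let $s\in H^0(X,L_\lambda)$ be nonzero, let $y\in X$, and let $0\leq j\leq\mult_ys$. There is a section $s'\in H^0(X,L_\lambda)$ such that $\mult_ys'=\mult_ys-j$ and $\mult_xs'\geq\mult_xs-j$ for all $x\in X$.
\end{lemma}

\begin{proof}
The leading term of $s$ at $y$ is a nonzero homogeneous polynomial on $T_yX$. Since $\mathfrak{g}\to T_yX$ is surjective, we may choose $\xi\in\mathfrak{g}$ whose value at $y$ is not a zero of this polynomial. The $j$-th derivative of the polynomial in that direction is then nonzero. Each application of $\xi$ lowers multiplicities by at most one, so $s'=\xi^js$ has both properties.
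\end{proof}

\subsection{The Hecke product}
The \emph{Hecke product} is the associative product on $W$ for which $w\cdot s_\alpha$ is the longer of $w$ and $ws_\alpha$, for $w\in W$ and $\alpha\in\Delta$. It induces a left action of $W$ on $W/W_P$; see \cite[\S3]{BM}. For $w\in W$ we write $X(w)$ for the Schubert variety of the coset $wW_P$.

\section{Curve Neighborhoods}\label{s:nbhd}

Let $d\neq0$ be an effective degree and let $\ev_1,\ev_2\colon\Mb_{0,2}(X,d)\to X$ be the evaluation maps on the space of two-pointed stable maps of genus zero. For a closed subset $Z\subset X$ put
\[
\Gamma_d(Z)=\ev_2(\ev_1^{-1}Z),\qquad \Gamma_0(Z)=Z.
\]
This set is closed, and it is $B$-stable if $Z$ is. Gluing stable maps shows that $\Gamma_e(\Gamma_d(Z))\subset\Gamma_{d+e}(Z)$. Stable maps of every effective degree pass through every point, so $\Gamma_d(Z)$ grows with $d$.

\subsection{The moment graph}
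The \emph{moment graph} of $X$ has the $T$-fixed points as vertices and the $T$-stable curves as edges. For $w\in W$ and $\beta\in R^+\setminus R_P^+$ there is an edge from $wP$ to $ws_\beta P$. Its degree $d(\beta)$ has components $\pair{\omega_\alpha}{\beta^\vee}$; see \cite{FW}. Define $z_0=id$ and
\[
z_dW_P=s_\beta\cdot z_{d-d(\beta)}W_P,
\]
where $\beta$ is any maximal element of $\{\beta\in R^+\setminus R_P^+\mid d(\beta)\leq d\}$.

\begin{thm}[{\cite[Corollary 4.12, Theorem 5.1]{BM}}]\label{thm:BM}
The coset $z_dW_P$ does not depend on the choices, and $\Gamma_d(X(u))=X(u\cdot z_d)$ for all $u\in W^P$.
\end{thm}

\subsection{Curves and multiplicities}
We compare degrees of curves with multiplicities in three steps:
\begin{itemize}
\item in Proposition~\ref{prop:lipschitz} we bound the drop of multiplicity along a curve;
\item in Proposition~\ref{prop:curve} we produce curves for which the bound is attained;
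\item in Theorem~\ref{thm:mult} we deduce the multiplicity of every extremal section along every Schubert variety.
\end{itemize}
The first step is the homogeneous case of the differentiation argument of Ein, K\"uchle and Lazarsfeld \cite{EKL}.

\begin{prop}\label{prop:lipschitz}
Let $C$ be a connected nodal projective curve and let $f\colon C\to X$ be a morphism of degree $d$. For $x,y\in f(C)$ and any nonzero $s\in H^0(X,L_\lambda)$ we have
\[
\mult_xs-\mult_ys\leq\pair{\lambda}{d}.
\]
\end{prop}

\begin{proof}
The bundle $L_\lambda$ has nonnegative degree on each component of $C$. By adding the inequalities along a chain of components and normalizing, we may assume that $C$ is smooth. Apply Lemma~\ref{lem:derivative} with $j=\mult_ys$. The section $s'$ does not vanish at $y$, so $f^*s'$ is a nonzero section of a line bundle of degree $\pair{\lambda}{d}$. At a point over $x$ it vanishes to order at least $\mult_xs-j$.
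\end{proof}

The next proposition is the main step. Its proof is postponed to Subsection~\ref{ss:proofcurve}.

\begin{prop}\label{prop:curve}
Let $x\in X$ and $v\in W^P$, and set $d_\alpha=\mult_xp_v^\alpha$ for $\alpha\in I$. There is a morphism $f\colon\bP^1\to X$ of degree $d=(d_\alpha)$ such that
\[
f(0)=x\qquad\text{and}\qquad f(\bP^1\setminus\{0\})\subset\Omega_v.
\]
\end{prop}

\begin{defn}
For $u,v\in W^P$ let $\delta(u,v)$ be the effective degree with components
\[
\delta(u,v)_\alpha=\mult_{X(u)}p_v^\alpha.
\]
Thus $\mult_{X(u)}p_v^\lambda=\pair{\lambda}{\delta(u,v)}$ for every dominant character $\lambda$ of $P$.
\end{defn}

\begin{thm}\label{thm:mult}
Let $u,v\in W^P$ and let $d$ be an effective degree. Then
\[
v\in\Gamma_d(X(u))\quad\Longleftrightarrow\quad d\geq\delta(u,v).
\]
Equivalently, $\delta(u,v)$ is the least degree $d$ such that $X(v)\subset X(u\cdot z_d)$.
\end{thm}

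\begin{proof}
Suppose that $v\in\Gamma_d(X(u))$. Then $v$ is joined to some $x\in X(u)$ by a connected curve of degree $d$. Since $p_v^\alpha$ does not vanish at $v$, Proposition~\ref{prop:lipschitz} gives
\[
\delta(u,v)_\alpha\leq\mult_xp_v^\alpha\leq d_\alpha\qquad\text{for all }\alpha\in I.
\]

For the converse, choose $x\in X(u)$ general, so that $\mult_xp_v^\alpha=\delta(u,v)_\alpha$ for all $\alpha$. Proposition~\ref{prop:curve} gives a rational curve of degree $\delta(u,v)$ through $x$ which meets $\Omega_v$. Hence the closed $T$-stable set $\Gamma_{\delta(u,v)}(X(u))$ meets $\Omega_v$, and it contains $v$ by Lemma~\ref{lem:contract}. The same then holds for every larger degree. The last assertion follows from Theorem~\ref{thm:BM}.
\end{proof}

\begin{remark}
The existence of a least degree in Theorem~\ref{thm:mult} is known; see \cite{Postnikov} for $G/B$ and \cite{BCLM} for $G/P$. It is the smallest power of $q$ in the quantum product of two opposite Schubert classes \cite{FW}. What we need is that this degree is a multiplicity. For $v=w^P$ the sections $p_v^\alpha$ are $B$-eigenvectors, so the theorem gives the multiplicity of each Schubert divisor at each of its points.
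\end{remark}

\begin{example}
Let $X$ be the adjoint variety of type $E_8$, of dimension $57$, and let $\theta$ be the highest root. Then $d(\theta)=2$ and $X(z_2)=X(s_\theta)=X$. The variety $X(z_1)$ is the cone of lines through a point, of dimension $28$. Hence $\delta(id,w^P)=2$, and no hyperplane section of $X$ has a triple point, by Proposition~\ref{prop:lipschitz}.
\end{example}

\section{Classification of base loci}

We can now prove Theorem~\ref{thm:intro}.

\begin{thm}\label{thm:main}
Let $\lambda$, $\mathbf{u}$ and $\mathbf{t}$ be as in Definition~\ref{def:system}.
\begin{enumerate}
\item The Schubert variety $X(v)$ lies in $\Bs(\lambda;\mathbf{u},\mathbf{t})$ if and only if $\pair{\lambda}{\delta(u_j,v)}<t_j$ for some $j$.
\item We have
\[
\Bs(\lambda;\mathbf{u},\mathbf{t})=\bigcup_{j=1}^r\ \bigcup_{\pair{\lambda}{d}<t_j}\Gamma_d(X(u_j)).
\]
Its irreducible components are the maximal varieties among the $X(u_j\cdot z_d)$ with $\pair{\lambda}{d}<t_j$.
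\item The base locus is stable: $\Bs(m\lambda;\mathbf{u},m\mathbf{t})=\Bs(\lambda;\mathbf{u},\mathbf{t})$ for every integer $m\geq1$.
\end{enumerate}
\end{thm}

\begin{proof}
The space $V=V(\lambda;\mathbf{u},\mathbf{t})$ is $B$-stable, and so is its base locus. Hence $X(v)$ lies in the base locus exactly when the point $v$ does. The space $V$ is spanned by weight vectors, and up to a scalar $p_v^\lambda$ is the only weight vector which is nonzero at $v$. So $v$ is a base point if and only if $p_v^\lambda\notin V$. Since $\mult_{X(u_j)}p_v^\lambda=\pair{\lambda}{\delta(u_j,v)}$, this proves (1).

Both sides of the formula in (2) are finite unions of Schubert varieties, so it suffices to compare their fixed points. By Theorem~\ref{thm:mult}, $v$ lies in the right side if and only if there are $j$ and $d\geq\delta(u_j,v)$ with $\pair{\lambda}{d}<t_j$. As $\lambda$ is dominant, this is the condition in (1). The description of the components follows from Theorem~\ref{thm:BM}. Finally, the condition in (1) is unchanged when $\lambda$ and $\mathbf{t}$ are multiplied by $m$, which gives (3).
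\end{proof}

In Picard number one the base locus for a single center is irreducible, and we can also find the multiplicity with which it occurs. Write $\cO(1)$ for the ample generator of the Picard group and $p_v$ for its extremal sections.

\begin{prop}\label{prop:rankone}
Assume that $P$ is maximal. Let $m,t\geq1$ and $d\geq0$ be integers with $md<t\leq m(d+1)$, and assume that $\Gamma_d(X(u))\neq X$. The sections of $\cO(m)$ with multiplicity at least $t$ along $X(u)$ have base locus $\Gamma_d(X(u))$. A general such section has multiplicity exactly $t-md$ along it.
\end{prop}

\begin{proof}
The first statement is Theorem~\ref{thm:main}(2). The multiplicity is at least $t-md$ by Proposition~\ref{prop:lipschitz}, so it remains to find one section for which equality holds.

First note that $\Gamma_1(X(w))\neq X(w)$ whenever $X(w)\neq X$. Indeed, the simple reflections generate $W$, so the edges of degree one connect the moment graph. Write $\Gamma_d(X(u))=X(v)$. If $d\geq1$ then $\Gamma_{d-1}(X(u))$ is properly contained in its own line neighborhood, hence in $X(v)$. So $\delta(u,v)=d$, and this also holds for $d=0$. Choose a fixed point $v'\in\Gamma_1(X(v))\setminus X(v)$. Then $\delta(v,v')=1$ and $\delta(u,v')\geq d+1$. With $a=t-md$, the section $p_v^{m-a}p_{v'}^{a}$ has multiplicity at least $md+a=t$ along $X(u)$, and multiplicity exactly $a$ along $X(v)$.
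\end{proof}

\section{Applications}\label{s:applications}

\subsection{Cones of divisors on the blow-up}
Let $Z=X(u)$ be a smooth Schubert variety of codimension at least two. Let $\pi\colon\Xt\to X$ be its blow-up, with exceptional divisor $E$. Every real divisor class on $\Xt$ has the form $\pi^*\lambda-tE$, where $\lambda=\sum_{\alpha\in I}\lambda_\alpha\omega_\alpha$ and $t$ are real. We write $\lambda\geq0$ if all $\lambda_\alpha\geq0$. Let $\Eff(\Xt)$ be the closed cone generated by effective divisors, and let $\Mov(\Xt)$ be the closed cone generated by linear systems without fixed components.

\begin{thm}\label{thm:cones}
We have
\begin{align*}
\Eff(\Xt)&=\{\pi^*\lambda-tE\mid\lambda\geq0,\ t\leq\pair{\lambda}{\delta(u,w^P)}\},\\
\Mov(\Xt)&=\{\pi^*\lambda-tE\mid\lambda\geq0,\ 0\leq t\leq\pair{\lambda}{\delta(u,v)}\text{ whenever }\codim X(v)\leq1\}.
\end{align*}
\end{thm}

\begin{proof}
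Both right sides are rational polyhedral cones, so it suffices to consider integral classes. An effective class has $\lambda\geq0$. If $t\leq0$ and $\lambda\geq0$, the linear system is $|\pi^*\lambda|+(-t)E$, which is nonempty and has a fixed component exactly when $t<0$.

Let $t>0$. The sections of $\pi^*\lambda-tE$ form the space $V=V(\lambda;u,t)$. It is nonzero if and only if $w^P$ is not a base point, so Theorem~\ref{thm:main}(1) gives the first formula. Suppose that $V\neq0$. Applying Lemma~\ref{lem:derivative} to a nonzero element of $V$ at a general point of $Z$, we obtain a section of multiplicity exactly $t$ along $Z$. Hence $E$ is not a fixed component. Any other fixed component is the strict transform of a Schubert divisor $X(v)$ contained in $\Bs(\lambda;u,t)$. Theorem~\ref{thm:main}(1) now gives the second formula.
\end{proof}

\subsection{Successive minima}
Let $L$ be an ample line bundle on $X$, let $x\in X$, and put $N=\dim X$. For $t>0$ let $\mathbf{B}_t$ be the common zero set of all sections of all powers $L^m$ which have multiplicity at least $mt$ at $x$. The successive minima of \cite{AI} are
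\[
\epsilon_i(L,x)=\inf\{t>0\mid\codim_x\mathbf{B}_t<i\},\qquad 1\leq i\leq N.
\]
Requiring multiplicity greater than $mt$ gives the same numbers. The largest minimum $\epsilon_1$ is the pseudoeffective threshold, and the smallest, $\epsilon_N$, is the Seshadri constant.

\begin{thm}\label{thm:minima}
If $L_\lambda$ is ample then, for every $x\in X$,
\[
\epsilon_i(L_\lambda,x)=\min\{\pair{\lambda}{d}\mid\codim X(z_d)<i\}.
\]
In particular each $\epsilon_i$ is an integer, and it is a concave piecewise linear function of $\lambda$.
\end{thm}

\begin{proof}
By homogeneity we may take $x=id$. By Theorem~\ref{thm:main}, $\mathbf{B}_t$ is the union of the $X(z_d)$ with $\pair{\lambda}{d}<t$. All of these contain $x$.
\end{proof}

\begin{example}
Let $X=\Fl(4)$ and $\lambda=a\omega_1+b\omega_2+c\omega_3$. The distinct curve neighborhoods of a point arise from the following degrees.
\[
\begin{array}{c|ccccccccc}
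d&000&100&010&001&101&110&011&111&121\\ \hline
\dim X(z_d)&0&1&1&1&2&3&3&5&6
\end{array}
\]
This gives Example~\ref{ex:intro}. It also gives
\begin{gather*}
\epsilon_1=a+2b+c,\qquad \epsilon_2=\epsilon_3=a+b+c,\qquad \epsilon_4=b+\min(a,c),\\
\epsilon_5=\min(a+b,a+c,b+c),\qquad \epsilon_6=\min(a,b,c).
\end{gather*}
For $\cO(1)$ on the adjoint variety of type $E_8$, the first $29$ minima equal $2$ and the remaining $28$ equal $1$.
\end{example}

\subsection{Multiplicities along arbitrary subvarieties}
Schubert varieties also control the singularities of divisors along other subvarieties.

\begin{thm}\label{thm:estimate}
Let $Z\subset X$ be an irreducible closed subvariety with homology class $\sum c_u[X(u)]$. Every nonzero $s\in H^0(X,L_\lambda)$ satisfies
\[
\mult_Zs\leq\min\{\pair{\lambda}{\delta(u,w^P)}\mid c_u\neq0\}.
\]
Consequently, the largest possible dimension of a set $\{x\in X\mid\mult_xs\geq t\}$ is the largest dimension of a Schubert variety $X(u)$ with $\pair{\lambda}{\delta(u,w^P)}\geq t$. It is attained by $s=p^\lambda_{w^P}$.
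\end{thm}

\begin{proof}
Let $m=\mult_Zs$. Consider the pairs $(Z',[s'])$ where $Z'$ is an effective cycle homologous to $Z$, where $[s']\in\bP(H^0(X,L_\lambda))$, and where $\mult_xs'\geq m$ at every point of the support of $Z'$. Multiplicity is upper semicontinuous, so these pairs form a closed subset of the product of a Chow variety and a projective space. This subset is nonempty and $B$-stable. By Borel's theorem it contains a $B$-fixed pair. For that pair $Z'=\sum c_uX(u)$ and $[s']=[p^\lambda_{w^P}]$. Hence $m\leq\pair{\lambda}{\delta(u,w^P)}$ whenever $c_u\neq0$. The second statement follows by applying this to the components of $\{x\mid\mult_xs\geq t\}$.
\end{proof}

\subsection{Rational points}\label{ss:rational}
In this subsection $G$, $T$, $B$ and $P$ are split over $\Q$. Fix an ample $L_\lambda$ with an exponential height $H$ on $X(\Q)$, and a Riemannian distance on $X(\R)$. For $Z=X(u)$ and real numbers $t,c>0$ set
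\[
S(t,c)=\{y\in X(\Q)\mid H(y)\dist(y,Z(\R))^t<c\}.
\]
Liouville's argument bounds such sets by base loci; see \cite{McR} for the case of a point. Here the resulting bound is exact.

\begin{thm}\label{thm:approx}
For each $t>0$ and all sufficiently small $c>0$, the Zariski closure of $S(t,c)$ is the union of the $\Gamma_d(Z)$ with $\pair{\lambda}{d}<t$.
\end{thm}

\begin{proof}
By Theorem~\ref{thm:main} this union is $\Bs(\lambda;u,t)$. Choose a basis $s_1,\dots,s_q$ of $V(\lambda;u,t)$ defined over $\Q$, and a smooth metric on $L_\lambda$ over $X(\R)$. If $y\in X(\Q)$ is not a base point then some $s_i(y)$ is nonzero, and the product formula gives $\|s_i(y)\|\geq c_1/H(y)$. Each $s_i$ has multiplicity at least $t$ at every point of $Z$. So Taylor's theorem on the compact manifold $X(\R)$ gives $\|s_i(y)\|\leq c_2\dist(y,Z(\R))^t$. The constants $c_1,c_2>0$ do not depend on $y$. Hence $S(t,c)\subset\Bs(\lambda;u,t)$ for $c\leq c_1/c_2$.

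Conversely, let $\pair{\lambda}{d}<t$ and write $\Gamma_d(Z)=X(v)$. Then $e=\delta(u,v)\leq d$. The rational points of $Z$ are dense, so we can apply Proposition~\ref{prop:curve} and Remark~\ref{rmk:field} to a general $x\in Z(\Q)$. We obtain a morphism $f\colon\bP^1\to X$ over $\Q$ of degree $e$ with $f(0)=x$. Its image lies in $X(v)$ and meets $\Omega_v$, so it meets the cell $Bv$ by Lemma~\ref{lem:contract}. For $b\in B(\Q)$ the points $y_n=bf(1/n)$ satisfy
\[
H(y_n)=O\bigl(n^{\pair{\lambda}{e}}\bigr)\qquad\text{and}\qquad\dist(y_n,Z(\R))=O(1/n).
\]
They therefore belong to $S(t,c)$ for large $n$, and the closure of $S(t,c)$ contains $bf(\bP^1)$. Since $B(\Q)$ is Zariski dense in $B$, this closure contains $X(v)$.
\end{proof}

\section{Partitions}

We now restate the results for the Grassmannian $X=\Gr(k,n)$. Its Schubert varieties $X(\mu)$ are indexed by the partitions $\mu$ in a $k\times(n-k)$ rectangle, with $\codim X(\mu)=|\mu|$.

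\begin{defn}
Let $\mu^{(d)}$ be the partition obtained by deleting the first $d$ rows and the first $d$ columns of $\mu$. Let $\operatorname{rk}(\mu)$ be the side of the largest square contained in $\mu$. It is the least $d$ with $\mu^{(d)}=\emptyset$.
\end{defn}

In this indexing Theorem~\ref{thm:BM} reads $\Gamma_d(X(\mu))=X(\mu^{(d)})$; see \cite{BM11}.

\begin{cor}
Let $m,t\geq1$ be integers and put $d=\lceil t/m\rceil-1$.
\begin{enumerate}
\item There is a divisor in $|\cO(m)|$ with multiplicity at least $t$ along $X(\mu)$ if and only if $t\leq m\operatorname{rk}(\mu)$. In that case these divisors have base locus $X(\mu^{(d)})$, and a general one has multiplicity $t-md$ along it.
\item For every divisor in $|\cO(m)|$, the set of points of multiplicity at least $t$ is empty or has codimension at least $(d+1)^2$ in $X$. This bound is attained whenever $d<\min(k,n-k)$.
\end{enumerate}
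\end{cor}

\begin{proof}
Part (1) follows from Theorem~\ref{thm:main} and Proposition~\ref{prop:rankone}. For (2), the inequality $m\operatorname{rk}(\mu)\geq t$ says that $\mu$ contains the square of side $d+1$. Now apply Theorem~\ref{thm:estimate}.
\end{proof}

\begin{example}
Let $k=4$, $n=9$ and $\mu=(5,4,4,1)$. Then $\mu^{(1)}=(3,3)$, $\mu^{(2)}=(2)$ and $\mu^{(3)}=\emptyset$. The base locus is $X(5,4,4,1)$ for $0<t\leq m$, it is $X(3,3)$ for $m<t\leq2m$, and it is $X(2)$ for $2m<t\leq3m$. For $t>3m$ the linear system is empty.
\end{example}

\section{Technical Results}

It remains to prove Proposition~\ref{prop:curve}. The description of rational curves in a flag variety by their poles and principal parts is classical; see for instance \cite{BHMM}. We give the short argument for the case we need.

\subsection{Loops in unipotent groups}

\begin{lemma}\label{lem:factor}
Let $U$ be a unipotent algebraic group over a field $K$ of characteristic zero. Every $g\in U(K(\!(z)\!))$ can be written as $g=g_+g_-$, where $g_+\in U(K[\![z]\!])$, $g_+(0)=1$, and $g_-\in U(K[z^{-1}])$.
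\end{lemma}

\begin{proof}
We use induction on $\dim U$, the case $U=1$ being trivial. Choose a central subgroup $A\cong\mathbb{G}_a$. The quotient map $U\to U/A$ is a $\mathbb{G}_a$-torsor over an affine variety. It therefore has a section $\sigma$ as a morphism of varieties, and we may assume that $\sigma(1)=1$. By induction the image of $g$ in $U/A$ factors as $h_+h_-$. Hence
\[
g=\sigma(h_+)\,a\,\sigma(h_-)\qquad\text{with }a\in A(K(\!(z)\!)).
\]
The decomposition $K(\!(z)\!)=zK[\![z]\!]\oplus K[z^{-1}]$ gives $a=a_+a_-$. Take $g_+=\sigma(h_+)a_+$ and $g_-=a_-\sigma(h_-)$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:curve}}\label{ss:proofcurve}

\begin{proof}
Choose a tangent vector at $x$ on which none of the leading terms of the sections $p_v^\alpha$ vanishes. Let $\gamma\in X(\C[\![z]\!])$ be an arc through $x$ with this tangent vector. Then
\[
\operatorname{ord}_{z=0}\gamma^*p_v^\alpha=d_\alpha\qquad\text{for all }\alpha\in I.
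\]
These orders are finite, so the generic point of $\gamma$ lies in $\Omega_v$. Since $U_v$ acts simply transitively on $\Omega_v$, we have $\gamma=gv$ for some $g\in U_v(\C(\!(z)\!))$. Write $g=g_+g_-$ as in Lemma~\ref{lem:factor}.

The formula $f=g_-v$ defines a morphism from $\bP^1\setminus\{0\}=\operatorname{Spec}\C[z^{-1}]$ to $\Omega_v$. As $X$ is projective, it extends to a morphism $f\colon\bP^1\to X$. On the formal disc at $0$ we have
\[
f=g_+^{-1}\gamma,
\]
because the two sides agree at the generic point. Since $g_+(0)=1$, it follows that $f(0)=x$.

Each $p_v^\alpha$ is $U_v$-invariant and $g_+$ is regular at $z=0$. Thus the linearization gives an isomorphism between $f^*L_{\omega_\alpha}$ and $\gamma^*L_{\omega_\alpha}$ on the formal disc which carries $f^*p_v^\alpha$ to $\gamma^*p_v^\alpha$. So $f^*p_v^\alpha$ vanishes to order $d_\alpha$ at $0$. It has no other zero, because $f(\bP^1\setminus\{0\})\subset\Omega_v$. Therefore $\deg f^*L_{\omega_\alpha}=d_\alpha$ for all $\alpha\in I$.
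\end{proof}

\begin{remark}\label{rmk:field}
If $G$, $T$, $B$ and $P$ are split over $\Q$ and $x\in X(\Q)$, then the tangent vector and the arc can be chosen over $\Q$. Lemma~\ref{lem:factor} with $K=\Q$ then produces a morphism $f$ defined over $\Q$.
\end{remark}

\end{document}
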